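# LINKING NUMBERS AND BOUNDARIES OF POSITIVE HOLOMORPHIC CHAINS IN KÄHLER MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson gave a linking criterion for a stable real analytic curve in a projective manifold to bound a positive holomorphic chain. We prove such a criterion for real analytic cycles of every odd dimension in any compact Kähler manifold, and for curves in any compact complex manifold. Neither projectivity nor stability is assumed. Components lying in compact subvarieties require a correction to the original statement. We determine their contribution exactly, and so compute the best constant in the linking inequality for every real analytic cycle.

**Table of contents.**

1. Introduction.
2. Linking Numbers and Fillings.
3. Maximal Complexity.
4. Lelong Numbers of Pluriharmonic Currents.
5. The Least Filling.
6. The Alexander–Wermer Theorem in Kähler Manifolds.
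7. Theorems for Projective Manifolds.
8. Relative Holomorphic Cycles.

## 1. Introduction

The subject begins with a theorem of Alexander and Wermer [AW].

**Theorem (Alexander–Wermer).** *A compact oriented smooth $(2p-1)$-manifold in $\mathbf C^n$ bounds a positive holomorphic $p$-chain exactly when it has non-negative linking number with every algebraic subvariety of codimension $p$ that misses it.*

Harvey and Lawson [HL₁] carried the question to $\mathbf P^n$. If $\Gamma=dN$ and $Z$ is an algebraic cycle of codimension $p$ missing $\Gamma$, their reduced linking number is
$$\widetilde{\rm Link}(\Gamma,Z)=\frac{N\bullet Z}{\deg Z}-\int_N\omega^p .$$
Their main theorem concerns real analytic curves that are *stable*, meaning that the best constant function is bounded on the projective hull. It asserts that such a curve bounds a positive holomorphic chain of mass $\le\Lambda$ if and only if these numbers are all $\ge-\Lambda$.

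In [HL₂] they treat $p>1$ in projective manifolds, assuming a stability conjecture. In [HL₃] they give a criterion in general complex manifolds, which tests $\Gamma$ against all forms $\beta$ with $(d\beta)^{p,p}+\omega^p\ge0$. They remark that no simpler condition is apparent on a non-algebraic K3 surface. We show that the exact analogue of the projective condition, which uses only the forms $\beta=d^c\varphi$, works without projectivity.

Throughout, $X$ is a compact connected complex manifold of dimension $n>p$. It carries a Hermitian form $\omega$, **assumed Kähler when $p>1$**. A **cycle** is a finite sum $\Gamma=\sum m_j\Gamma_j$ of disjoint compact connected oriented smooth $(2p-1)$-manifolds, with positive integers $m_j$.

Replace $Z/\deg Z$ by a smooth positive form $\omega^p+dd^c\varphi$. The linking number becomes $\int_\Gamma d^c\varphi$, and we set
$$\Lambda(\Gamma)=\sup\Big\{-\int_\Gamma d^c\varphi\ :\ \omega^p+dd^c\varphi\ \text{ is strongly positive}\Big\}.$$
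For $p=1$ the $\varphi$ are the smooth quasi-plurisubharmonic functions used in [HL₁].

Call $\Gamma_j$ **algebraic** if it lies in a compact irreducible $p$-dimensional subvariety $Y\subset X$. Write $\Gamma=\Gamma_{\rm tr}+\sum_Y\Gamma_Y$, where $\Gamma_Y$ collects the components in $Y$ and $\Gamma_{\rm tr}$ collects the non-algebraic ones. On a desingularization $\widetilde Y$ there is a canonical function $h_Y\ge0$, pluriharmonic off $\Gamma_Y$, which jumps by $m_j$ across $\Gamma_j$ (Lemma 2.3).

**Theorem 6.1.** *Let $\Gamma$ be a real analytic cycle in $X$.*

(i) *$\Lambda(\Gamma)<\infty$ if and only if $\Gamma_{\rm tr}$ bounds a positive holomorphic $p$-chain. If $T_{\rm tr}$ is the least such chain, then*
$$\Lambda(\Gamma)=\mathbf M(T_{\rm tr})+\sum_Y\int_Yh_Y\,\omega^p .$$

(ii) *$\Gamma$ bounds a positive holomorphic $p$-chain of mass $\le\Lambda$ if and only if $\Lambda(\Gamma)\le\Lambda$ and each $\Gamma_Y$ is homologous to zero over $\mathbf R$ in $\widetilde Y$.*

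The homological condition is vacuous if no component is algebraic. It cannot be dropped, even for stable plane curves (Example 6.2), so Theorem 6.1 of [HL₁] needs it too.

In projective space, algebraic cycles compute the same constant.

**Theorem 7.1.** *For a real analytic cycle in $\mathbf P^n$ one has $\Lambda(\Gamma)=\sup_Z\{-\widetilde{\rm Link}(\Gamma,Z)\}$. It suffices to let $Z$ run over complete intersections.*

For $p>1$, real analyticity is needed only near a single curve.

**Theorem 7.2.** *Let $\Gamma\subset\mathbf P^n$ be a smooth cycle with $p>1$, no non-empty open subset of which lies in an algebraic $p$-fold. Suppose $\Gamma$ is real analytic near $\Gamma\cap L$, where $L$ is a complete intersection of $p-1$ hypersurfaces of equal degree, transversal to $\Gamma$ and meeting every component. Then $\Gamma$ bounds a positive holomorphic $p$-chain of mass $\le\Lambda$ if and only if $\widetilde{\rm Link}(\Gamma,Z)\ge-\Lambda$ for all $Z$.*

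Two ingredients come from [HL₁]: the Hahn–Banach argument, in the spirit of [DS], and the addition of an outer collar. They produce a positive current which is only $dd^c$-closed off $\Gamma$. Siu's theorem is known for such currents when they are rectifiable [DL], and for $dd^c$-closed currents on compact Kähler manifolds [DNN]. It fails locally, and our current has a boundary.

We use instead a local inequality of Kato type for Lelong numbers (Proposition 4.3). Its proof studies a tensor square near the diagonal, an idea used for $dd^c$-closed currents in [DNS], in a form resembling Kruzhkov's doubling of variables. Projective hulls play no role.

**Remark.** No claim is made for arbitrary $C^\infty$ cycles. We do not know whether the Kähler hypothesis can be removed when $p>1$.

**Note.** We use $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$. The equation $dT=\Gamma$ means $T(d\alpha)=\int_\Gamma\alpha$. Mass is normalized by $\mathbf M(T)=T(\omega^p)$.

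## 2. Linking Numbers and Fillings

A **holomorphic chain** is a locally finite integer combination of irreducible $p$-dimensional subvarieties of $X-\Gamma$, of finite mass.

**Definition 2.1.** A **filling** of $\Gamma$ is a weakly positive current $T$ of bidimension $(p,p)$ with
$$T(dd^c\varphi)=\int_\Gamma d^c\varphi$$
for all smooth real $(p-1,p-1)$-forms $\varphi$.

A positive holomorphic chain with boundary $\Gamma$ is a filling.

**Proposition 2.2.** *$\Lambda(\Gamma)$ is the least mass of a filling, and is infinite if there is none.*

**Proof.** If $T$ is a filling and $\varphi$ is admissible, then $\int_\Gamma d^c\varphi=T(\omega^p+dd^c\varphi)-\mathbf M(T)\ge-\mathbf M(T)$.

Conversely, suppose no filling has mass $\le\Lambda$. The weakly positive currents of mass $\le\Lambda$ form a compact convex set. Hahn–Banach gives $\varphi$ with
$$\int_\Gamma d^c\varphi<\min_{\mathbf M(T)\le\Lambda}T(dd^c\varphi)=-\Lambda s,$$
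where $s\ge0$ is the least number making $s\omega^p+dd^c\varphi$ strongly positive. Testing with $\varphi/(s+\epsilon)$ gives $\Lambda(\Gamma)>\Lambda$. ∎

We say that $\Gamma$ **has a collar** if it lies in a locally closed $p$-dimensional complex submanifold. We take this to be a disjoint union of tubular neighborhoods $\Sigma_j$ of the $\Gamma_j$. Write $\Sigma_j-\Gamma_j=\Sigma_j^+\cup\Sigma_j^-$, with $\Gamma_j$ the oriented boundary of $\Sigma_j^+$.

By complexification, a real analytic cycle has a collar exactly when it is maximally complex. This is automatic for curves, for algebraic components, and for boundaries of holomorphic chains. Assume for the rest of this section that $\Gamma$ has a collar.

If $\Gamma_j\subset Y$, then $\Sigma_j\subset Y$. Choose a Kähler desingularization $\widetilde Y$ which is an isomorphism over the smooth part of the normalization. These $\Sigma_j$ lift to disjoint open subsets of $\widetilde Y$.

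**Lemma 2.3.** *There is a unique pluriharmonic function $h_Y$ on $\widetilde Y-\Gamma_Y$ with infimum $0$ such that $h_Y+m_j1_{\Sigma_j^-}$ extends pluriharmonically across each $\Gamma_j\subset Y$. The current $h_Y[Y]$ is a filling of $\Gamma_Y$. The function $h_Y$ is locally constant if and only if $\Gamma_Y$ is homologous to zero over $\mathbf R$ in $\widetilde Y$. In that case $h_Y[Y]$ is a positive holomorphic chain with boundary $\Gamma_Y$.*

**Proof.** The differentials of the step functions $-m_j1_{\Sigma_j^-}$ add up to a closed current of degree one on $\widetilde Y$, equal to $\pm\Gamma_Y$. Write it as $dh-\eta$ with $\eta$ harmonic. Since $\eta$ is the real part of a holomorphic form, $h$ has the required local form. Normalize it by a constant. Uniqueness follows from the maximum principle, and the filling property from Stokes' theorem.

The function $h_Y$ is locally constant exactly when $\eta=0$. It is then integer-valued, because its jumps are integers and its infimum is $0$. ∎

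**Lemma 2.4.** *Suppose $\Gamma=dT$ for a holomorphic chain $T$. The components of $T$ contained in $Y$ have total boundary $\Gamma_Y$, and $\Gamma_Y$ is homologous to zero in $\widetilde Y$. The components contained in no compact $p$-fold form a finite chain $T_{\rm tr}$ with boundary $\Gamma_{\rm tr}$. This chain depends only on $\Gamma_{\rm tr}$.*

**Proof.** For a component $V$, Federer's support theorem [F, 4.1.15] gives $d[V]=\sum n_j\Gamma_j$ with integers $n_j$. If all $n_j$ vanish, $\overline V$ is a compact subvariety [K]. If $n_j\ne0$, then $[V]+n_j[\Sigma_j^-]$ is closed near $\Gamma_j$, hence is a holomorphic chain there [HS]. So $V$ contains a side of $\Sigma_j$, and $V\subset Y$ if and only if $\Gamma_j\subset Y$. This proves the assertions about boundaries and finiteness.

The part of $T$ in $Y$ is given by a locally constant function with the same jumps as $h_Y$. It differs from $h_Y$ by a constant, so $\eta=0$. Finally, the difference of two chains $T_{\rm tr}$ is closed. It is therefore a compact analytic cycle [HS], and so is zero. ∎

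When $\Gamma_{\rm tr}$ bounds a positive holomorphic chain, we set
$$T_\Gamma=T_{\rm tr}+\sum_Yh_Y[Y].$$
This is a filling of $\Gamma$.

## 3. Maximal Complexity

The argument for maximal complexity in [HL₂] uses only that linear slices bound. An example of Henkin [D₂] shows that this is not enough. We give a local argument.

Put $\omega_u=\omega+dd^cu$ and
$$I(u_1,\dots,u_p)=\sum_i\int_\Gamma d^cu_i\wedge\omega_{u_1}\wedge\dots\wedge\omega_{u_{i-1}}\wedge\omega^{p-i}.$$
This is the linking number of $\Gamma$ with $\omega_{u_1}\wedge\dots\wedge\omega_{u_p}$. Hence $I\ge-\Lambda(\Gamma)$ when all $\omega_{u_i}\ge0$.

**Proposition 3.1.** *Let $\Gamma$ be a smooth cycle. If $I$ is bounded below on smooth functions with $\omega_{u_i}\ge0$, then $\Gamma$ is maximally complex.*

**Proof.** Otherwise the complex tangent space has constant dimension $m\le p-2$ on some open set $O\subset\Gamma$. Put $q=p-m\ge2$ and $r=2q-1$. Below, $\delta\to0$ and all constants are independent of $\delta$.

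*A barrier.* Let $\chi$ be a cut-off equal to $1$ near $\Gamma$, and set $b=a\chi\,(\delta^2+{\rm dist}(\cdot,\Gamma)^2)^{1/2}$. Use local normal coordinates $y$ with $|y|={\rm dist}(\cdot,\Gamma)$. The function $(\delta^2+|y|^2)^{1/2}$ is convex with bounded gradient, and its Hessian is $\ge c/\delta$ where $|y|=O(\delta)$. So, for a fixed small $a>0$, we have $\omega_b\ge\omega/2$ everywhere. Where $|y|=O(\delta)$ we have
$$\omega_b(\xi,J\xi)\ge\tfrac12|\xi|^2+\tfrac c\delta\big(|dy(\xi)|^2+|dy(J\xi)|^2\big).\tag{3.1}$$
Since $db=0$ along $\Gamma$, also $I(b,\dots,b)=0$.

*Cells.* Work in one chart. At $x\in O$ choose complex affine coordinates $(z',z'',z''')$ centered at $x$, depending smoothly on $x$, in which $T_x\Gamma$ is $P=\mathbf C^m\times\mathbf R^r\times0$. For a small $\eta>0$ put
$$w=\big(z'/\sqrt{\eta\delta},\ z''/\delta,\ z'''/\delta\big).$$
The *cell* at $x$ is $\{|w|<1\}$. In the coordinates $w$, the part of $\Gamma$ in the cell is $C^1$-close to $P$, with error $O(\eta)+o(1)$. On the cell, $|y|=O(\delta)$ and
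$$|dy(\xi)|^2+|dy(J\xi)|^2\ge c(|\xi''|^2+|\xi'''|^2)-C\delta|\xi|^2.$$
Thus (3.1) gives $\omega_b\ge c\,\delta\,dd^c|w|^2$ there.

If two cells meet, each lies in a fixed dilate of the other, because their frames differ by $O(\sqrt\delta)$. Such a dilate meets $\Gamma$ in volume $O(\delta^{m+r})$. So there are at least $c\,\delta^{-m-r}$ disjoint cells.

*Perturbations.* There are smooth functions $\Phi_i$ supported in $|w|<1$ with
$$\int_Pd^c\Phi_p\wedge dd^c\Phi_1\wedge\dots\wedge dd^c\Phi_{p-1}=1.$$
Indeed, write $w''=s+it$ and let $\Phi_p$ be a constant multiple of $t_1\psi$, where $\psi\ge0$ is a bump function. Near the support of $\psi$, take the other functions to be $|w'_j|^2$ for $j\le m$ and $t_ks_{q+k-1}$ for $2\le k\le q$. Fix $\eta$ so that the same integral over $\Gamma$ is at least $1/2$.

Let $\varphi_i$ be the sum of $\kappa\delta\,\Phi_i(w)$ over the disjoint cells. For a fixed small $\kappa$, all the forms $\omega_{b\pm\varphi_i}$ are positive. Average $I(b+\epsilon_1\varphi_1,\dots,b+\epsilon_p\varphi_p)$ over the signs $\epsilon_i$ with product $-1$. Since $I$ is affine in each variable, the average is
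$$-\int_\Gamma d^c\varphi_p\wedge dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_{p-1}\le-c\,\delta^{p-m-r}=-c\,\delta^{1-q}.$$
This tends to $-\infty$, a contradiction. ∎

## 4. Lelong Numbers of Pluriharmonic Currents

This section is local. Let $T$ be a weakly positive $dd^c$-closed current of bidimension $(p,p)$ on an open set $U\subset\mathbf C^n$, with trace measure $\sigma$.

By Skoda [Sk], the ratio of $\sigma(B(x,r))$ to the volume of the $r$-ball in $\mathbf C^p$ decreases, as $r\downarrow0$, to the Lelong number $\nu(x)$. Locally uniformly,
$$\sigma(B(x,r))\le Cr^{2p},\qquad\int_{0<|y-x|<r}T\wedge(dd^c\log|y-x|)^p\le C.\tag{4.1}$$
The number $\nu(x)$ does not depend on the coordinates [AB].

Let $\zeta=(\zeta_1,\dots,\zeta_p)$ be an orthonormal frame of constant $(1,0)$-forms, and put $z=\zeta_p$. The current $T\wedge\prod_{j<p}\frac i2\zeta_j\wedge\bar\zeta_j$ is positive and $dd^c$-closed, of bidimension $(1,1)$. Write it as $A\sigma$, where $A=(A^{jk})$ is a bounded positive semidefinite matrix. We normalize so that
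$$A(z,z)\,\sigma=T\wedge\prod_{j\le p}\tfrac i2\zeta_j\wedge\bar\zeta_j,\qquad\text{where }A(\gamma,\gamma')=\sum A^{jk}\gamma_j\bar\gamma'_k .$$
The matrix $A$ annihilates $\zeta_1,\dots,\zeta_{p-1}$. Put $\mathcal L\phi=\sum A^{jk}\partial_j\bar\partial_k\phi$. Then $\int\mathcal L\phi\,d\sigma=0$ for all test functions $\phi$.

The forms $\prod_{j<p}i\zeta_j\wedge\bar\zeta_j$ span the constant $(p-1,p-1)$-forms. So identities between currents may be checked one frame at a time.

**Lemma 4.1.** *For $\sigma$-almost every $x$ with $\nu(x)>0$, the direction of $T$ at $x$ is that of a complex $p$-plane $W_x$, and $\epsilon^{-2p}\sigma(x+\epsilon\,\cdot)\to\nu(x)\mathcal H^{2p}|_{W_x}$.*

**Proof.** Let $x$ be a Lebesgue point of the direction of $T$, and let $\mu$ be a limit of the rescaled measures. Then $\mu(B(0,r))$ is $\nu(x)$ times the volume of the $r$-ball in $\mathbf C^p$. Also $\sum A^{jk}(x)\partial_j\bar\partial_k\mu=0$ for each frame. By Liouville's theorem for positive harmonic functions, applied to mollifications, $\mu$ is invariant under translation by the range of $A(x)$.

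Let $W$ be the span of all these ranges. The growth of $\mu$ gives $\dim W\le p$. Choose a frame with $A(x)(z,z)>0$ and let each $\zeta_j$ in turn play the role of $z$. This produces $p$ independent vectors in $W$.

Hence $\mu=\mathcal H^{2p}|_W\times\mu'$, and the formula for $\mu(B(0,r))$ forces $\mu'=\nu(x)\delta_0$. A covector vanishing on $W$ is annihilated by every $A(x)$, so the direction of $T$ is that of $W$. ∎

**Lemma 4.2.** *The following holds for almost every frame $\zeta$. Let $g,q$ be bounded Borel functions with $0\le g\le1$ and $\int g\mathcal L\phi\,d\sigma=\int q\phi\,d\sigma$ for all test functions $\phi$. Then for every test function $\phi\ge0$ and every $\gamma=tz$, $t\in\mathbf C$,*
$$\int g^2\nu\,\big[\mathcal L\phi-2\,{\rm Re}\,A(\partial\phi,\gamma)+2\phi A(\gamma,\gamma)\big]\,d\sigma\ \ge\ 2\int\phi\,g\nu q\,d\sigma .\tag{4.2}$$

**Proof.** By approximation we may take $\phi=\chi^2$, with $\chi\ge0$ a test function.

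*Step 1. Two kernels.* For $\ell\ge1$, $u\in\mathbf C^n$ and $w\in\mathbf C^p$, put
$$K(u)=\frac2{\ell^2}\int_0^\ell\log\frac{|u|^2+1}{|u|^2+e^{-s}}\,ds,\qquad k_\epsilon(w)=(\pi\epsilon^2)^{-p}e^{-|w|^2/\epsilon^2}.$$
The logarithm equals $\int_{e^{-s}}^1(|u|^2+\tau)^{-1}d\tau$, so $K$ is a superposition of Gaussians. Hence $K(u)k_\epsilon(\zeta(u))$ is a positive definite kernel.

We have $0\le K\le1$ and $K(0)=1$, and $K(u)\to0$ as $\ell\to\infty$ for $u\ne0$. With $D=|u|^2+e^{-\ell}$, differentiation gives
$$|\partial K(v)|\le\frac{2|u||v|}{\ell D},\qquad\partial\bar\partial K(v,v)\le\frac{4|v|^2}\ell-\frac{2|v|^2}{\ell^2D}.\tag{4.3}$$

*Step 2. The tensor square.* Take $z$ as the first coordinate. Put $S=gA\sigma$, $b^j=S^{j1}$, $a=S^{11}$ and $E=\sum\partial_jb^j$. On $U\times U$ form the Hermitian matrix of measures
$$P=\begin{pmatrix}S(x)\,a(y)&b(x)\,b(y)^*\\ b(y)\,b(x)^*&a(x)\,S(y)\end{pmatrix}.$$
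If $A(x)=ee^*$ and $A(y)=e'e'^*$, its density is $g(x)g(y)VV^*$ with $V=(z(e')e,\ z(e)e')$. By bilinearity, $P$ is positive semidefinite and is directed by vectors $V$ along which $\zeta(x-y)$ is constant. So $k_\epsilon=k_\epsilon(\zeta(x-y))$ behaves as a constant when derivatives are paired with $P$. We write $z(V)$ for the common value of $z$ on the two components of $V$.

For a real symmetric test function $\Phi(x,y)$, integration by parts gives
$$P(\partial\bar\partial\Phi)=2\langle q\sigma\otimes a,\Phi\rangle+2\langle E\otimes\bar E,\Phi\rangle,$$
$$P\big(\partial\Phi(V)\overline{z(V)}\big)=-2\langle E\otimes a,\Phi\rangle,\qquad P(\Phi|z(V)|^2)=\langle a\otimes a,\Phi\rangle .$$
Take $\Phi=\theta K(x-y)k_\epsilon$ with $\theta=\chi(x)\chi(y)$. Positive definiteness gives $\langle(E+ta)\otimes\overline{(E+ta)},\Phi\rangle\ge0$. Therefore
$$2\langle q\sigma\otimes a,\theta Kk_\epsilon\rangle\le P(k_\epsilon M),\tag{4.4}$$
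where
$$M(V)=\partial\bar\partial(\theta K)(V,V)-2\,{\rm Re}\big[\partial(\theta K)(V)\,\overline{tz(V)}\big]+2\theta K|tz(V)|^2 .$$

Let $M_0$ be the same expression with $K$ replaced by $1$. Then
$$M=KM_0+\theta\,\partial\bar\partial K+2\,{\rm Re}\big[\partial K\cdot\overline{(\partial\theta-t\theta z)}\big].$$
Since $\theta\ge0$ is a test function, $|\partial\theta|^2\le C\theta$. We can estimate the last term either directly or by completing the square against the negative term in (4.3). This gives, on the support of $\theta$,
$$M\le KM_0+C\rho(x-y)|V|^2,\qquad\rho(u)=\frac1\ell+\min\Big\{\frac{|u|^2}D,\frac1{\ell|u|}\Big\}.\tag{4.5}$$
The function $\rho$ is continuous and at most $2$, and it tends to $0$ pointwise as $\ell\to\infty$.

*Step 3. Away from the diagonal.* Let $B\subset U$ be compact and contain the support of $\chi$. Insert (4.5) into (4.4). The region $|x-y|>\ell\epsilon$ contributes to either side at most a constant times
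$$F(\zeta,\ell,\epsilon)=\iint_{B\times B,\ |x-y|>\ell\epsilon}(K+\rho)(x-y)\,k_\epsilon\,A(y)(z,z)\,d\sigma(x)\,d\sigma(y).$$
This quantity does not involve $g$ or $q$.

We average it over frames. For $u\ne0$, push forward the form-valued measure $\prod_{j\le p}\frac i2\zeta_j\wedge\bar\zeta_j\,d\zeta$ by $\zeta\mapsto\zeta(u)$. The result has a smooth density on $\{|w|<|u|\}$. By Crofton's formula, its value at $w=0$ is a constant multiple of $(dd^c\log|u|)^p$. By homogeneity, the average of $k_\epsilon(\zeta(u))\prod\frac i2\zeta_j\wedge\bar\zeta_j$ differs from that value by $O(\epsilon|u|^{-2p-1})$.

Hence (4.1) gives
$$\int F\,d\zeta\le C\int(K+\rho)\,d\Pi+C/\ell,$$
where $\Pi=d\sigma(x)\;T(y)\wedge(dd^c\log|y-x|)^p$ is a finite measure on the complement of the diagonal in $B\times B$. The right side is independent of $\epsilon$ and tends to $0$ as $\ell\to\infty$. By Fatou's lemma, almost every $\zeta$ satisfies
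$$\liminf_{\ell\to\infty}\ \liminf_{\epsilon\to0}F=0$$
for every $B$ in an exhaustion of $U$. By Fubini, we may also assume that $\zeta$ is injective on $W_x$ for almost every $x$ with $\nu(x)>0$.

*Step 4. Near the diagonal.* Fix such a frame and consider $|x-y|\le\ell\epsilon$. Let $\epsilon\to0$, integrating first in $y$. Dominated convergence applies by (4.1). Points with $\nu(x)=0$ contribute nothing.

At almost every other point, $A(x)=ee^*$ with $e\in W_x$, and $|z(e)|^2$ is the real Jacobian of $\zeta$ on $W_x$. Put
$$J_\ell(x)=|z(e)|^2\int_{u\in W_x,\ |u|\le\ell}k_1(\zeta(u))\,d\mathcal H^{2p}(u).$$
This increases to $1$ as $\ell\to\infty$. By Lemma 4.1 and Lebesgue differentiation, the two sides converge respectively to
$$2\int J_\ell\,\chi^2g\nu q\,d\sigma\qquad\text{and}\qquad\int J_\ell\,g^2\nu\,M_0\big((e,e)\big)\,d\sigma+O(1/\ell).$$
On the diagonal, $M_0((e,e))$ is the bracket in (4.2) for $\phi=\chi^2$. Let $\ell\to\infty$ along a sequence given by Step 3. ∎

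For $c>0$ put $f=\min(1,c/\nu)$, and define
$$Q_c=f^2\nu\,T,\qquad H_c=\Big(\frac{f^2\nu}{2c}+1-f\Big)T,\qquad R_c=T-H_c .$$
Where $T$ has density $\nu\ge c$, the densities of $Q_c$ and $R_c$ are the constants $c^2$ and $c/2$. As $c\downarrow0$, the currents $H_c$ increase to $1_{\{\nu>0\}}T$.

**Proposition 4.3.**

(a) *The current $\mu_c=dd^cH_c=-dd^cR_c$ is weakly positive. Consequently so is $-dd^c(1_{\{\nu=0\}}T)$.*

(b) *If $\mu_c=0$, then $Q_c$ is closed.*

(c) *If $T$ is carried by $\{\nu>0\}$, then $1_VT$ is $dd^c$-closed for every analytic subset $V\subset U$.*

Part (c) may be compared with Bassanelli's cut-off theorem [B], which gives only $dd^c(1_VT)\ge0$ for general $T$.

**Proof.** Shrink $U$ so that $\sigma$ is finite and $\nu$ is bounded. Fix a frame as in Lemma 4.2.

We claim that for each $\lambda>0$ there is a Borel function $g$ with $0\le g\le1$ and
$$\int g\,\mathcal L\phi\,d\sigma=\lambda\int(g-f)\phi\,d\sigma\qquad\text{for all test functions }\phi.\tag{4.6}$$
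By Hahn–Banach and weak-$*$ compactness, it suffices to show $\int(\mathcal L\phi-\lambda\phi)^+d\sigma\ge-\lambda\int f\phi\,d\sigma$.

Let $G$ be smooth and concave, with $G(0)=0$ and $0\le G'\le1$. Then $G'(\phi)\mathcal L\phi\ge\mathcal L(G(\phi))$, and the latter has integral zero. Hence
$$\int(\mathcal L\phi-\lambda\phi)^+d\sigma\ge-\lambda\int G'(\phi)\phi\,d\sigma.$$
Letting $G'\to1_{(-\infty,0)}$ proves the claim.

Apply (4.2) with $q=\lambda(g-f)$ and subtract $2c$ times (4.6). With $[\cdots]$ the bracket in (4.2), we get
$$\int\big\{g^2\nu[\cdots]+2c(1-g)\mathcal L\phi\big\}d\sigma\ \ge\ 2\lambda\int\phi\,(g\nu-c)(g-f)\,d\sigma\ \ge\ 2\lambda c\int\phi\,(g-f)^2d\sigma .$$
For the last inequality, note that $g\nu-c=\nu(g-f)$ where $\nu\ge c$. Where $\nu<c$ we have $f=1$ and $c-g\nu\ge c(1-g)$.

The left side is bounded independently of $\lambda$. So $g\to f$ in $L^2_{\rm loc}(\sigma)$ as $\lambda\to\infty$. Write $H_c=h_cT$ and $m_c(\phi)=\int h_c\mathcal L\phi\,d\sigma$. In the limit,
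$${\rm Re}\int f^2\nu A(\partial\phi,\gamma)\,d\sigma\le c\,m_c(\phi)+\int f^2\nu\,\phi A(\gamma,\gamma)\,d\sigma\qquad(\phi\ge0).\tag{4.7}$$
By continuity this holds for every frame. It then holds for every constant $\gamma$, since $A$ annihilates $\zeta_1,\dots,\zeta_{p-1}$.

Taking $\gamma=0$ gives (a). If $m_c=0$, scaling $\gamma$ by small complex numbers shows that $\int f^2\nu A(\partial\phi,\gamma)\,d\sigma=0$. This gives (b).

For (c), put ${\rm div}\,\gamma=\sum A^{jk}\partial_j\bar\gamma_k$ for a test $(1,0)$-form $\gamma$. By (4.7), the functional $\gamma\mapsto\int f^2\nu\,{\rm div}\,\gamma\,d\sigma$ has order zero. Approximate $\gamma$ uniformly by sums $\sum\phi_i\gamma_i$, with $\{\phi_i\}$ a partition of unity and $\gamma_i$ constant, and optimize over scalar multiples. For $\gamma$ supported in the interior of a compact set $B$, this gives
$$\Big|\int f^2\nu\,{\rm div}\,\gamma\,d\sigma\Big|^2\le4c\,m_c(B)\int f^2\nu A(\gamma,\gamma)\,d\sigma .$$
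The numbers $c\,m_c(B)$ are bounded independently of $c$, because $0\le2ch_c\le\nu$. Also $H_c=\frac12\int_c^\infty Q_s\,s^{-2}ds$. Hence
$$\Big|\int h_c\,{\rm div}\,\gamma\,d\sigma\Big|\le\frac Cc\Big(\int A(\gamma,\gamma)\,d\sigma\Big)^{1/2}.\tag{4.8}$$

Locally let $V=\{F=0\}$, with $F$ a holomorphic map and $|F|^2\le1/2$. Set $\kappa_\ell=-\ell^{-1}\log(|F|^2+e^{-\ell})$. Then $0\le\kappa_\ell\le1$, and pointwise $\kappa_\ell\to1_V$ and $\partial\kappa_\ell\to0$.

The function $v=1-\kappa_\ell$ is plurisubharmonic, so $\mathcal L(v^2)\ge2A(\partial v,\partial v)$. Expanding $\int\mathcal L(\chi^2v^2)\,d\sigma=0$ and using Cauchy–Schwarz bounds $\int\chi^2A(\partial\kappa_\ell,\partial\kappa_\ell)\,d\sigma$ uniformly. So $\partial\kappa_\ell\to0$ weakly, locally, in the Hilbert space appearing in (4.8). Now
$$\mathcal L(\kappa_\ell\phi)=\kappa_\ell\mathcal L\phi+A(\partial\kappa_\ell,\partial\phi)+{\rm div}(\phi\,\partial\kappa_\ell).$$
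Integrate against $h_c\sigma$ and let $\ell\to\infty$. We obtain $dd^c(1_VH_c)=1_V\mu_c$.

Finally let $c\to0$. Then $H_c\to T$ in mass. The positive currents $\mu_c$ tend to $0$ weakly, hence locally in mass. Thus $dd^c(1_VT)=0$. ∎

In case (c), suppose $V$ has pure dimension $p$. By Lemma 4.1, $1_VT=h[V]$ with $h=\nu$ almost everywhere on $V$. The function $h$ is then pluriharmonic on the regular part of $V$. We call it the **density** of $T$ on $V$.

## 5. The Least Filling

**Theorem 5.1.** *Let $\Gamma$ be a smooth cycle with a collar, and let $T$ be a filling. Then $\Gamma_{\rm tr}$ bounds a positive holomorphic chain, and $T\ge T_\Gamma$.*

**Proof.** Choose disjoint open sets $U_j$ in which the $\Sigma_j$ are closed. The current $T$ is $dd^c$-closed off $\Gamma$, and
$$T_j=T+m_j[\Sigma_j^-]$$
is $dd^c$-closed on $U_j$. So §4 applies to both. By (4.1), $T$ has no mass on $\Gamma$.

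*Step 1. Removing the diffuse part.* Let $T^0=1_{\{\nu=0\}}T$. On $U_j$ this is also the part of $T_j$ where its Lelong number vanishes. Indeed, a measure gives no mass to the points of $\Sigma_j$ at which its $2p$-density is zero.

By Proposition 4.3(a), $-dd^cT^0$ is weakly positive on all of $X$. It vanishes on $\omega^{p-1}$, so it is zero. Replace $T$ by $T-T^0$. Now Proposition 4.3(c) applies to $T$ and to each $T_j$.

*Step 2. Removing the algebraic components.* For each $Y$, Proposition 4.3(c) shows that $1_YT=h[Y]$ is a filling of $\Gamma_Y$. The function $h-h_Y$ is bounded and pluriharmonic on the regular part of $Y$. It extends to $\widetilde Y$ and is therefore constant. The constant is non-negative, since $\inf h_Y=0$.

Thus $1_YT\ge h_Y[Y]$. After subtracting the currents $1_YT$, we may assume $\Gamma=\Gamma_{\rm tr}$.

*Step 3. A closed current.* The density of $T_j$ on $\Sigma_j$ is pluriharmonic. So the density of $T$ on the connected manifold $\Sigma_j^-$ is either everywhere positive or identically zero. In the second case call $j$ **free**.

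Let $\Gamma_j'\subset\Sigma_j^-$ be a parallel copy of $\Gamma_j$. Let $A_j$ be the band between them and $B_j$ the part of $\Sigma_j^-$ beyond $\Gamma_j'$. Put $T'=T+\sum m_j[A_j]$. This current is $dd^c$-closed off $\bigcup\Gamma_j'$, and equals $T_j-m_j[B_j]$ on $U_j$.

Choose $0<c\le1$ so that, for each non-free $j$, the density of $T$ on $\Sigma_j$ is at least $c$ near $\Gamma_j'$. Near $\Gamma_j'$ we then have
$$R_c(T')=R_c(T_j)-\epsilon_j\tfrac c2[B_j],\qquad Q_c(T')=Q_c(T_j)-\epsilon_jc^2[B_j],$$
where $\epsilon_j=1$ if $j$ is free and $\epsilon_j=0$ otherwise. Let $\Gamma''=\sum\epsilon_j\Gamma_j'$.

The currents $\mu_c$ for $T'$ and for the $T_j$ patch to a weakly positive current $\mu$ on $X$, and
$$R_c(T')(dd^c\varphi)=\frac c2\int_{\Gamma''}d^c\varphi-\mu(\varphi).$$
Taking $\varphi=\omega^{p-1}$ gives $\mu=0$. By Proposition 4.3(b), $Q=Q_c(T')$ is closed off $\Gamma''$, and $Q+c^2[B_j]$ is closed near each free $\Gamma_j'$.

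*Step 4. Analyticity.* By Siu's theorem [Si], the set $W$ where $Q$ has Lelong number $\ge c^2$ is analytic in $X-\Gamma''$. Near a free $\Gamma_i'$, the set $W\cup\Sigma_i$ is analytic as well.

Let $V_k$ be a $p$-dimensional irreducible component of $W$. It has finite volume, since $c^2[V_k]\le Q$. For free $i$ it contains no open piece of $B_i$, since $Q$ has no mass there.

Near a free $\Gamma_i'$, every component of $W\cup\Sigma_i$ other than $\Sigma_i$ remains irreducible when $\Gamma_i'$ is removed. So $V_k\cup\Sigma_i$ is analytic there. The closure $\overline{V_k}$ is analytic there too, unless $V_k\supset A_i$. Hence either $\overline{V_k}$ is a compact subvariety, or $V_k$ contains a free band $A_i$.

For each $j$, the set $W$ contains the part of $A_j$ near $\Gamma_j'$. So some $V_k$ contains $\Sigma_j^+\cup\Gamma_j\cup A_j$. Since $\Gamma_j$ is not algebraic, this $V_k$ contains a free band. Let $V$ be the union of these finitely many $V_k$.

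*Step 5. Integrality.* Let $h$ be the density of $T$ on one of these $V_k$. Near each regular point, either $h$ or $h+m_j1_{\Sigma_j^-}$ is pluriharmonic. So $dh$ extends to a real analytic $1$-form on the connected manifold ${\rm Reg}\,V_k$. On a free band $h=0$. Hence the form vanishes identically, and $h$ is integer-valued.

By Proposition 4.3(c), the current $1_VT$ is $dd^c$-closed off $\Gamma$. Near a free $\Gamma_i'$ we use here that $1_VT=1_{V\cup\Sigma_i}T$. Near $\Gamma_j$, the current $1_VT+m_j[\Sigma_j^-]=1_VT_j$ is $dd^c$-closed.

These currents have integer-valued pluriharmonic densities, so they are locally closed holomorphic chains. Thus $1_VT$ is a positive holomorphic chain with boundary $\Gamma$. By Lemma 2.4, $T\ge1_VT\ge T_{\rm tr}$. ∎

## 6. The Alexander–Wermer Theorem in Kähler Manifolds

**Proof of Theorem 6.1.** Suppose $\Lambda(\Gamma)<\infty$. By Proposition 3.1, $\Gamma$ is maximally complex, so it has a collar. Proposition 2.2 provides a filling $T$ of mass $\Lambda(\Gamma)$. By Theorem 5.1, $T_\Gamma$ exists and $\mathbf M(T_\Gamma)\le\Lambda(\Gamma)$.

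Conversely, suppose $\Gamma_{\rm tr}$ bounds a positive holomorphic chain. Then $T_\Gamma$ is a filling, so $\Lambda(\Gamma)\le\mathbf M(T_\Gamma)$. This proves (i).

The conditions in (ii) are necessary by Proposition 2.2 and Lemma 2.4. If they hold, Lemma 2.3 shows that $T_\Gamma$ is a positive holomorphic chain with boundary $\Gamma$. Its mass is $\Lambda(\Gamma)$. ∎

**Example 6.2.** Let $Y=\mathbf C/(\mathbf Z+i\mathbf Z)$ be embedded in $\mathbf P^2$ as a cubic, and let $\Gamma$ be the image of the real axis. Then $h_Y=1-{\rm Im}\,z$ for $0<{\rm Im}\,z<1$, so $\Lambda(\Gamma)<3$. In particular, all reduced linking numbers exceed $-3$.

The curve is stable: its projective hull is $Y$, and the best constant is bounded there because $\Gamma$ is non-polar in $Y$. But $\Gamma$ does not separate $Y$, so it bounds no holomorphic chain, by Lemma 2.4.

Condition (5) in the proof of [HL₁, Theorem 6.1] fails here, because the hull lies on both sides of $\Gamma$. The cycles $\Gamma\times\mathbf P^{p-1}$ give examples for all $p$.

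## 7. Theorems for Projective Manifolds

Let $\omega$ be the Fubini–Study form on $\mathbf P^n$, and write $\Gamma=dN$. Let $\Lambda_{\rm alg}$ and $\Lambda_{\rm ci}$ be the suprema of $-\widetilde{\rm Link}(\Gamma,Z)$ over all positive algebraic cycles and over complete intersections, respectively.

We use the following theorem of Dolbeault and Henkin [DH]; see also [D₁].

**Theorem (Dolbeault–Henkin).** *Let $\Gamma\subset\mathbf P^n$ be a maximally complex smooth cycle with $p>1$. Suppose $\Gamma\cap L$ bounds a holomorphic $1$-chain for every $L$ in a non-empty open set of linear subspaces of codimension $p-1$ transversal to $\Gamma$. Then $\Gamma$ bounds a holomorphic $p$-chain.*

**Lemma 7.3.** *Let $S\subset\mathbf P^n$ be a connected, locally closed complex $p$-manifold lying in no algebraic $p$-fold. For almost every linear $L$ of codimension $p-1$, no component of $S\cap L$ lies in an algebraic curve.*

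**Proof.** Work in an affine chart meeting $S$. The pairs $(x,L)$ with $L$ transversal to $S$ at $x$ form a connected complex manifold $\mathcal I$. The germ of $S\cap L$ at $x$ is algebraic exactly when, for some $d$, the monomials of degree $\le d$ in each pair of coordinates are linearly dependent on it.

For fixed $d$, Wronskians show that this condition defines an analytic subset $\mathcal I_d\subset\mathcal I$. It is a union of components of fibres of $(x,L)\mapsto L$. If every $\mathcal I_d$ is proper, their images have measure zero and we are done.

Otherwise, write $S$ locally as a graph over $p$ coordinates. The graphing functions are algebraic in each variable separately. They are therefore algebraic [BM, Ch. IX], a contradiction. ∎

**Proof of Theorems 7.1 and 7.2.**

*Step 1. Comparison with forms.* Average $Z/\deg Z$ over a small neighborhood of the identity in ${\rm PGL}_{n+1}$. This gives a strongly positive form $\omega^p+dd^c\varphi$ with the same linking number. So $\Lambda_{\rm ci}\le\Lambda_{\rm alg}\le\Lambda(\Gamma)$. Assume from now on that $\Lambda_{\rm ci}<\infty$.

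Let $u=\frac1{2k}\log\sum\|s_\alpha\|^2$, where the $s_\alpha$ are sections of $\mathcal O(k)$ without common zero. The expected divisor of a Gaussian combination of the $s_\alpha$ is $k\omega_u$. Taking $p$ independent combinations, Crofton's formula expresses $I(u_1,\dots,u_p)$ as an average of reduced linking numbers of complete intersections.

By Tian's theorem [T], such forms $\omega_u$ approximate every Kähler form in the class of $\omega$ uniformly. Hence $I\ge-\Lambda_{\rm ci}$ whenever all $\omega_{u_i}\ge0$. This proves Theorem 7.1 for $p=1$. For $p>1$, it shows by Proposition 3.1 that $\Gamma$ is maximally complex.

*Step 2. Slicing.* In Theorem 7.2 let $L_0$ be the given complete intersection. In Theorem 7.1, fix $\epsilon>0$ and choose a complete intersection $L_0$ of $p-1$ hypersurfaces of high degree $k$ with these properties:

- it is transversal to $\Gamma$ and meets every component;
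- it meets each $Y$ transversally at a regular point where $h_Y<\epsilon$.

The Veronese embedding of degree $k$ multiplies reduced linking numbers, masses and the degrees of the $Y$ by $k^p$. So we may assume $L_0$ is linear.

Take $N$ transversal to $L_0$. For $L$ near $L_0$, put $\Gamma_L=\Gamma\cap L$ and
$$c(L)=\int_{N\cap L}\omega-\int_N\omega^p .$$
This function is bounded near $L_0$. For a hypersurface $Z'$ missing $\Gamma_L$,
$$\widetilde{\rm Link}(\Gamma_L,Z')=\widetilde{\rm Link}(\Gamma,L\cap Z')-c(L).$$
By the case $p=1$, the filling $T_{\Gamma_L}$ exists and
$$\mathbf M(T_{\Gamma_L})\le\Lambda_{\rm ci}+c(L).\tag{7.1}$$

*Step 3. Existence and positivity.* By Lemma 7.3, the non-algebraic part of $\Gamma_L$ is $\Gamma_{\rm tr}\cap L$ for almost every $L$. So these slices bound positive holomorphic chains of bounded mass. By Federer–Fleming compactness and [K], the same holds for all $L$ near $L_0$.

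The Dolbeault–Henkin theorem gives a holomorphic chain with boundary $\Gamma_{\rm tr}$. Discard its components that lie in algebraic $p$-folds, and call the result $T_{\rm tr}=\sum n_iV_i$.

The proof of Lemma 2.4 needs a collar only along an open piece of each $\Gamma_j$. It shows that $dT_{\rm tr}=\Gamma_{\rm tr}$, and that each $V_i$ contains a side of the collar along the slice. In particular $V_i$ meets $L$.

For almost every $L$, no component of $T_{\rm tr}\cap L$ lies in an algebraic curve, by Lemma 7.3. By the uniqueness in Lemma 2.4, this slice is the non-algebraic part of $T_{\Gamma_L}$, which is positive. Hence every $n_i>0$, and $T_\Gamma$ is defined.

*Step 4. Mass.* For almost every $L$, Bertini's theorem shows that $Y\cap L$ is irreducible, with normalization its preimage in $\widetilde Y$. On this curve $h_{Y\cap L}=h_Y-a_Y$, with $0\le a_Y<\epsilon$. So (7.1) gives
$$\mathbf M(T_\Gamma\cap L)\le\Lambda_{\rm ci}+c(L)+\epsilon\sum\deg Y.$$

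Average over $L$ with a smooth probability density. The average of $[L]\wedge\omega$ is a smooth form $\omega^p+dd^c\varphi$, and $(T_\Gamma-N)(dd^c\varphi)=0$. Hence the average of $\mathbf M(T_\Gamma\cap L)-c(L)$ is $\mathbf M(T_\Gamma)$.

Letting $\epsilon\to0$ gives $\mathbf M(T_\Gamma)\le\Lambda_{\rm ci}$. Since $\Lambda(\Gamma)\le\mathbf M(T_\Gamma)$, all these constants are equal. Both theorems follow. ∎

**Remark 7.4.** Let $X\subset\mathbf P^n$ be a projective manifold with the induced metric, and let $\Gamma\subset X$ be real analytic. The filling $T_\Gamma$, when it exists, lies in $X$. So $\Lambda(\Gamma)$ is the same in $X$ as in $\mathbf P^n$, and it is computed by complete intersections in $X$.

## 8. Relative Holomorphic Cycles

The homological reformulation in [HL₁, §8] now takes the following form.

**Theorem 8.1.** *Let $M\subset\mathbf P^n$ be a compact real analytic $(2p-1)$-manifold with no algebraic component. A class $\tau\in H_{2p}(\mathbf P^n,M;\mathbf Z)$ contains a positive holomorphic chain if and only if $\tau\bullet Z\ge0$ for every positive algebraic cycle $Z\subset\mathbf P^n-M$ of codimension $p$.*

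**Proof.** Necessity is positivity of intersections. For sufficiency, put $\Gamma=\partial\tau$. A cycle missing $\Gamma$ can be moved slightly so as to miss $M$. So the hypothesis gives $\widetilde{\rm Link}(\Gamma,Z)\ge-\tau(\omega^p)$ for all $Z$.

Theorems 6.1 and 7.1 provide a positive holomorphic chain $T$ with $dT=\Gamma$ and $\mathbf M(T)\le\tau(\omega^p)$. Then $\tau-[T]$ is a non-negative integer multiple of the class of a linear $\mathbf P^p$. Add that multiple to $T$. ∎
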